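\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{mnev}{Universality Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb RP^3}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Limits of link invariants in the projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Configurations of skew lines in $\RP$ may have the same diagram without being rigidly isotopic. This solves a problem of Crapo and Penne and shows that no link invariant classifies such configurations. In fact, every finite complex is a homotopy retract of the space of configurations of some fixed link type. We also answer a question of Mroczkowski: the degrees of the Homfly and Kauffman polynomials may be smaller than the distance from affinity, and no cabling removes the gap.
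\end{abstract}
\maketitle

\section{Introduction}
Polynomial invariants of links in $\RP$ begin with Drobotukhina's version of the Jones polynomial \cite{D}. One of its first uses was in Viro's problem of classifying configurations of skew lines \cite{V,VV}. Mroczkowski \cite{M} then constructed the Homfly and Kauffman polynomials in $\RP$, and used them to estimate the number of points in which a link has to meet a plane.

We settle two questions about the reach of these invariants: whether they classify skew lines, and whether the estimate is exact. Both answers are negative. The first holds for all link invariants, and the second for all cables. The tools are Mn\"ev's universality theorem \cite{Mn} and an embedding of the complete graph $K_5$.

\subsection{Background: skew lines}
A {\it configuration} is a finite set of pairwise disjoint lines in $\RP$. The lines are neither numbered nor oriented. Let $\mathcal C_n$ be the space of configurations of $n$ lines. A {\it rigid isotopy} is a path in $\mathcal C_n$.

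A configuration is also a link, and it has a diagram. For at most seven lines, link invariants determine the rigid isotopy class \cite{V,Ma,BM}. For any number of lines, linking numbers classify the special configurations called spindles \cite{KM,BG}. Crapo and Penne \cite[Section 17, Problem 2]{CP} asked whether configurations with equivalent diagrams are always rigidly isotopic. Bacher and Garber \cite{BG} single this out as a major problem, since all known invariants of configurations are computed from diagrams. They also list as open the completeness of Drobotukhina's polynomial. The analogous question for arrangements of lines in a plane has a negative answer \cite{Mn,S}.

\subsection{Background: distance from affinity}
The {\it distance from affinity} $d(L)$ of a link $L\subset\RP$ is the least number of points in which a link isotopic to $L$ meets a plane transversally. The invariants $H(L)$ and $K(L)$ of \cite{M} are polynomials in an extra variable, which records projective lines, over the rings of the Homfly and Kauffman skein relations. We write $\deg$ for the degree in this variable. It is shown in the last section of \cite{M} that
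\begin{equation}\label{bound}
\deg H(L)\le d(L),\qquad \deg K(L)\le d(L),
\end{equation}
and that paper ends by asking whether $H$ or $K$ detects $d(L)$ exactly.

The counterpart for the Kauffman bracket in a solid torus is the wrapping number conjecture of Hoste and Przytycki \cite{HP}, recently disproved by Ren \cite{R}. Ren's example rests on a cancellation which disappears for the $2$-cable, and he asks whether colored invariants always suffice. In $\RP$ we will see that they do not.

\subsection{Main theorems}
\begin{theorem}\label{th_lines}
For every $k$ there are $k$ configurations of skew lines which have the same diagram, and no two of which are rigidly isotopic.
\end{theorem}

These configurations are isotopic as links. Their preimages in $S^3$ are isotopic links of great circles, which cannot be joined through links of great circles. Theorem \ref{th_lines} is the case of $k$ points in a more general statement.

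\begin{theorem}\label{th_universal}
For every finite simplicial complex $X$ there are a number $n$ and a continuous map $\iota\colon X\to\mathcal C_n$ with the following properties.
\begin{enumerate}
\item All configurations $\iota(\xi)$, $\xi\in X$, have the same diagram.
\item Let $\mathcal C\subset\mathcal C_n$ consist of all configurations with the same linking numbers as the $\iota(\xi)$. There is a continuous map $r\colon\mathcal C\to X$ such that $r\circ\iota$ is homotopic to the identity.
\end{enumerate}
\end{theorem}

The configurations of the link type of $\iota(\xi)$ form a space between $\iota(X)$ and $\mathcal C$, so $X$ is a homotopy retract of this space as well. For instance, every finitely presented group is a retract of the fundamental group of some rigid isotopy class.

A {\it satellite of width at most $n$} of a link is obtained by replacing each component with at most $n$ parallel strands, and inserting an arbitrary tangle into each bunch of strands.

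\begin{theorem}\label{th_distance}
There is a link $L\subset\RP$ such that, for every $n\ge1$:
\begin{enumerate}
\item the link $L^n$, formed by $n$ parallel copies of each component of $L$, has distance from affinity $8n$;
\item for every satellite of $L$ of width at most $n$, with any orientation and framing, $\deg H$ and $\deg K$ are at most $20n/3$.
\end{enumerate}
\end{theorem}

Thus $d(L)=8$, while $H(L)$ and $K(L)$ have degree at most $6$. For $L^n$ both gaps in \eqref{bound} are at least $4n/3$. Polynomials colored by Young diagrams with at most $n$ boxes are linear combinations of polynomials of satellites of width at most $n$, so the bound in (2) holds for them too.

\section{Lines, arrangements and diagrams}
From here to the end of Section \ref{numbering}, $X$ is a fixed nonempty finite complex.

\subsection{Linking numbers}
An oriented line in $\RP$ is given by its Pl\"ucker vector in $\Lambda^2\R^4=\R^6$, defined up to a positive factor. Reversing the line changes the sign of the vector. The wedge product is a nondegenerate symmetric bilinear form, which in suitable coordinates is
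$$\langle p,q\rangle=p_1q_6+p_6q_1-p_2q_5-p_5q_2+p_3q_4+p_4q_3.$$
In these coordinates the line $y=ax+b$, $z=cx+d$, oriented by increasing $x$, has the vector $\lambda=(1,a,b,c,d,ad-bc)$. We denote a line and its vector by the same letter. Then
\begin{equation}\label{pairing}
\langle\lambda,\lambda'\rangle=(a-a')(d-d')-(b-b')(c-c').
\end{equation}

Two lines are disjoint if and only if $\langle\lambda,\lambda'\rangle\ne0$. The sign $\sigma(\lambda,\lambda')$ of this number is twice their linking number, for a suitable orientation of $\RP$. The product
$$\lk(u,v,w)=\sigma(u,v)\,\sigma(v,w)\,\sigma(w,u)$$
does not depend on orientations of the lines, and is invariant under isotopy of links. Two configurations have {\it the same linking numbers} if some bijection between their lines preserves $\lk$. Given such a bijection and orientations of the lines of the first configuration, there are exactly two ways to orient the second so that $\sigma$ is preserved. They differ by reversal of all lines. Indeed, the orientation of one line is free, and it determines the others.

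\subsection{Arrangements and their types}
We identify the plane line $y=ax+b$ with the function $\ell(x,y)=ax+b-y$. An {\it arrangement} is a finite numbered set of such lines, with distinct slopes and without triple points. The intersection points, or {\it vertices}, cut each line into open {\it edges}. The components of the complement of all the lines are the {\it regions}.

The {\it type} of an arrangement consists of the order of the slopes and the signs of the determinants of all triples of vectors $(1,a_j,b_j)$. The type determines the order of the vertices along each line. Hence it determines the signs of all the functions $\ell_j$ on each edge and on each region. A {\it family} is an arrangement which depends continuously on $\xi\in X$ and whose type does not depend on $\xi$.

Suppose that the projection of a configuration along the $z$-axis is an arrangement. By \eqref{pairing}, the difference of heights of $\lambda$ and $\lambda'$ at their crossing is $\langle\lambda,\lambda'\rangle/(a-a')$. So {\it the diagram is determined by the type of the arrangement and the signs $\sigma$.}

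\begin{lemma}[copies of lines]\label{copies}
Let $\ell_1,\dots,\ell_m$ be a family. Choose $T>0$ so that $|x|<T$ at all vertices, for all $\xi$. For any $N$ and all sufficiently small $\delta>0$, the lines
$$\ell_{j,k}=\ell_j+\delta k(x+T+k),\qquad 1\le j\le m,\quad 0\le k\le N,$$
form a family. In the half-plane $x>-T$ one has $\ell_{j,k}<\ell_{j,k'}$ for $k<k'$.
\begin{proof}
The last statement follows from
$$\ell_{j,k'}-\ell_{j,k}=\delta(k'-k)(x+T+k+k').$$
Since $X$ is compact, the estimates below are uniform in $\xi$.

For small $\delta$, the slopes are ordered first as those of the $\ell_j$ and then by $k$. For copies of three different lines, the determinant has the same sign as for the lines themselves. For three copies of one line, it is $\delta^2$ times a Vandermonde determinant.

Consider finally two copies of $\ell_j$ and a copy of $\ell_i$, $i\ne j$. The sign of the determinant is given by the order of the first two slopes and the sign of the third function at the intersection of the first two lines. This intersection is close to a point of $\ell_j$ with $x<-T$, which lies to the left of all vertices. So the third function has there the sign of $a_j-a_i$.
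\end{proof}
\end{lemma}

\subsection{Realization spaces}
A tuple of $m\ge4$ vectors in a $3$-dimensional real vector space is {\it generic} if any three of them are independent. Two generic tuples have {\it the same oriented matroid} if the signs of the determinants of their triples agree up to one common sign. The {\it realization space} $R$ is the space of all tuples with a given oriented matroid, modulo linear isomorphisms and positive rescaling of each vector. Fixing the first four vectors identifies $R$ with an open subset of a product of $2$-spheres. So $R$ is a manifold, and sufficiently close maps $X\to R$ are homotopic.

We use the following form of Mn\"ev's theorem \cite{Mn}; see also \cite[Section 8.6]{BL}.

\begin{mnev}
Every finite simplicial complex is homotopy equivalent to the realization space of a generic tuple of vectors in $\R^3$.
\end{mnev}

\begin{lemma}[affine form]\label{affine}
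There are a realization space $R$ and a family $\ell_1,\dots,\ell_m$ such that the map $f\colon X\to R$, given by the vectors $(1,a_j,b_j)$, is a homotopy equivalence.
\begin{proof}
Take a homotopy equivalence from $X$ to a realization space. Represent it by linear forms $\beta_1,\dots,\beta_m$ on $\R^3$, continuous in $\xi$, whose determinants have constant signs. Put $\omega=\beta_1+\ep\beta_2+\ep^2\beta_3$. For small $\ep>0$ and $i\ne j$, the sign of $\det(\omega,\beta_i,\beta_j)$ is that of $\det(\beta_k,\beta_i,\beta_j)$, where $k$ is the least index different from $i$ and $j$. So it is nonzero and constant.

Modulo $\omega$, the $\beta_j$ are pairwise independent vectors in a plane. Change their signs and renumber them so that they lie in an open half-plane, in angular order. The same changes work for all $\xi$, and they replace the realization space with a homeomorphic one. Now take coordinates $(x,y,t)$ in which $\omega=t$, $\beta_1=-x-y$ and $\beta_m=x-y$. Each $\beta_j$ is a positive multiple of $a_jx+b_jt-y$, with $a_1<\dots<a_m$. Set $t=1$.
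\end{proof}
\end{lemma}

We fix this family, together with $R$ and $f$. Let $\mathcal T\subset\{+,-\}^m$ be the set of sign vectors of $(\ell_1,\dots,\ell_m)$ on the regions. It does not depend on $\xi$.

\section{Recovering an arrangement from linking numbers}
A line in space has more freedom than a line in a plane, and a rigid isotopy need not preserve the type of any projection. In this section we show that suitable linking numbers still force a plane arrangement to be present. It appears in a $3$-dimensional subquotient of $\R^6$. As in the proof of Mn\"ev's theorem for generic tuples, each incidence that we need is replaced with several strict inequalities.

\subsection{Regions and oriented matroids}
The following fact is standard.

\begin{lemma}[regions determine the oriented matroid]\label{regions}
Let $w_1,\dots,w_m$ be vectors in a $3$-dimensional space. Suppose that for each $\tau\in\mathcal T$ some linear form has the sign $\tau_j$ on $w_j$, for all $j$. Then $(w_1,\dots,w_m)$ is generic and represents a point of $R$.
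\begin{proof}
Fix $\xi$, put $u_j=(1,a_j,b_j)$, and choose four indices. The corresponding $u_j$ satisfy a unique relation $\sum\kappa_ju_j=0$, up to scale, and all four $\kappa_j$ are nonzero. So linear forms take on these vectors all $14$ sign vectors other than $\pm\sign\kappa$. A generic linear form is a multiple of $u_j\mapsto\ell_j(p)$, with $p$ in a region. Thus each of the $14$ sign vectors is the restriction of some $\pm\tau$, and it occurs for the $w_j$ as well.

Let $\sum\kappa'_jw_j=0$ be any nontrivial relation among the same four indices. It excludes every sign vector that agrees with $\sign\kappa'$, or with $-\sign\kappa'$, on the support of $\kappa'$. At most two sign vectors can be excluded. So $\kappa'$ has full support and $\sign\kappa'=\pm\sign\kappa$.

It follows that any three $w_j$ are independent. By Cramer's rule, the four determinants formed from the four indices have the same signs for the $w_j$ as for the $u_j$, up to a common sign. Any two triples are joined by a sequence of triples in which neighbors differ in one index. So the common sign is the same throughout.
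\end{proof}
\end{lemma}

\subsection{Systems}
A {\it system} is a collection of vectors
$$C,\qquad D_i^{\ep},\qquad B_j^{\ep_1\ep_2},\qquad A_\tau^{\ep}$$
in $\R^6$, where $i\in\{1,2\}$, $1\le j\le m$, $\tau\in\mathcal T$ and $\ep,\ep_1,\ep_2\in\{+,-\}$. It is required that, for all values of the indices:

\medskip
(S1) $\sign\langle C,D_i^\ep\rangle=\ep$,

(S2) $\sign\langle B_j^{\ep_1\ep_2},D_i^\ep\rangle=\ep_i$,

(S3) $\sign\langle A_\tau^\ep,C\rangle=\ep$,

(S4) $\sign\langle A_\tau^\ep,B_j^{\ep_1\ep_2}\rangle=\tau_j$.
\medskip

\noindent The vectors need not be Pl\"ucker vectors of lines.

If $\langle u,w\rangle>0>\langle v,w\rangle$, let $[u,v]_w$ be the unique point of the segment $uv$ which is orthogonal to $w$. For a system, define successively
\begin{align*}
D_i&=[D_i^+,D_i^-]_C, & A_\tau&=[A_\tau^+,A_\tau^-]_C,\\
B_j^\ep&=[B_j^{\ep+},B_j^{\ep-}]_{D_2}, & B_j&=[B_j^+,B_j^-]_{D_1}.
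\end{align*}
The first row makes sense by (S1) and (S3). The second does because, by (S2), $\langle B_j^{\ep_1\ep_2},D_i\rangle$ has the sign $\ep_i$. Let $U$ be the orthogonal complement of $D_1$ and $D_2$. It contains $C$ and all the $B_j$.

\begin{proposition}[the arrangement of a system]\label{recover}
The space $U/\R C$ has dimension $3$, and the images of $B_1,\dots,B_m$ in it represent a point of $R$. This defines a continuous map $\rho$ from the space of systems to $R$. It is unchanged if the vectors are multiplied by positive numbers, or if all of them are multiplied by $-1$.
\begin{proof}
The pair $(D_1,D_2)$ has the signs $(+,+)$ against $B_1^{++}$ and $(+,-)$ against $B_1^{+-}$. So $D_1$ and $D_2$ are independent, and $\dim U=4$. By (S1), $C\ne0$.

Since $A_\tau$ is orthogonal to $C$, it defines a linear form on $U/\R C$. By (S4) and convexity, this form has the sign $\tau_j$ on $B_j$. Now Lemma \ref{regions} applies.

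The spaces $U/\R C$ form a vector bundle over the space of systems, and the $B_j$ give continuous sections. So $\rho$ is continuous. Positive rescaling of $u$, $v$, $w$ rescales $[u,v]_w$ positively. Negating all vectors preserves the pairings and negates all the $B_j$. Neither operation changes the point of $R$.
\end{proof}
\end{proposition}

\section{Construction of the configurations}
We now build systems consisting of lines. Their diagram will be constant, while their image under $\rho$ will follow $f$.

\subsection{Lines of very different steepness}
Let $p=(x_0,y_0)$ be a point on a plane line $\ell$, and let $c\in\R$. Denote by $\lambda(\ell,p,c)$ the line over $\ell$ with the height $z=c(x-x_0)$. Formula \eqref{pairing} gives
\begin{equation}\label{needles}
\langle\lambda(\ell,p,c),\lambda(\ell',p',c')\rangle=c\,\ell'(p)+c'\,\ell(p').
\end{equation}

\begin{lemma}[the steeper line decides]\label{steep}
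Let $h_1,\dots,h_N$ be a family. For each $k$ choose an edge of $h_k$, a point $p_k$ of this edge depending continuously on $\xi$, a sign $\eta_k$, and an integer $e_k$. Suppose that the $e_k$ are distinct. Put $\lambda_k=\lambda(h_k,p_k,\eta_kM^{e_k})$. Then, for all sufficiently large $M$ and all $\xi$,
$$\sigma(\lambda_k,\lambda_l)=\eta_k\sign h_l(p_k)\qquad\text{whenever } e_k>e_l.$$
In particular, the lines are disjoint, and the signs $\sigma$ and the diagram do not depend on $\xi$.
\begin{proof}
By compactness, $|h_l(p_k)|$ is bounded away from $0$ and $|h_k(p_l)|$ is bounded. So for large $M$ the term with $M^{e_k}$ dominates in \eqref{needles}. The sign of $h_l$ on a given edge of $h_k$ is determined by the type.
\end{proof}
\end{lemma}

Points $p_k$ as in the lemma always exist: take the midpoint of a bounded edge, or the point of an unbounded edge at distance $1$ from its vertex. So it is enough to specify the edges, and this may be done for a single value $\xi_0$ of the parameter.

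\subsection{The lines of the system}
First apply Lemma \ref{copies} with a fixed small $\delta$, and let $g_1$ and $g_2$ be the copies $\ell_{1,1}$ and $\ell_{2,1}$. This gives a family $\ell_1,\dots,\ell_m,g_1,g_2$. Let $p_*=(x_*,y_*)$ be the vertex $g_1\cap g_2$. It lies on no $\ell_j$.

Apply Lemma \ref{copies} again, to the enlarged family, with a new $T$, a large $N$ and a small $\delta$. From now on $T$ and $\delta$ refer to this second application. We keep only the copies named below, and place one line over each by Lemma \ref{steep}. The exponents are chosen increasing in the order $D$, $B$, $A$, $C$. They are negative for the lines $D$ and $B$, and positive for the lines $A$ and $C$.

\smallskip
$\bullet$ {\it The lines $D$.} The lines $D_1^-$, $D_1^+$, $D_2^-$, $D_2^+$ lie over $g_{1,0}$, $g_{1,2}$, $g_{2,0}$, $g_{2,1}$ respectively. Their edges and signs are arbitrary.

\smallskip
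$\bullet$ {\it The line $C$.} It lies over $g_{1,1}$ and has the sign $+$. Its edge lies between the intersections of $g_{1,1}$ with $g_{2,0}$ and $g_{2,1}$. This edge tends to $p_*$ as $\delta\to0$, uniformly in $\xi$. On it $g_{1,0}<0<g_{1,2}$ and $g_{2,0}<0<g_{2,1}$. So (S1) holds.

\smallskip
$\bullet$ {\it The lines $B$.} The four lines $B_j^{\ep_1\ep_2}$ lie over four consecutive copies of $\ell_j$. These are taken in the middle of the range $0,\dots,N$, leaving at least $2|\mathcal T|$ copies on each side.

The product $g_1g_2$ takes both signs on $\ell_j$, because $\ell_j$ meets $g_1$ and $g_2$ at different points. So there are a point $q\in\ell_j$ and a sign $\eta$ with $\eta\sign g_i(q)=\ep_i$ for $i=1,2$. Give $B_j^{\ep_1\ep_2}$ the sign $\eta$ and an edge passing close to $q$. For small $\delta$, (S2) holds.

\smallskip
$\bullet$ {\it The lines $A$.} Let $\tau\in\mathcal T$. In the arrangement $\ell_1,\dots,\ell_m$, choose an edge of the region $\tau$. Say it lies on $\ell_j$, and take a point $q$ of it with $|x|<T$. Choose two copies of $\ell_j$ that have not been used. Their indices are to be smaller than those used for the lines $B_j$ if $\tau_j=+$, and larger if $\tau_j=-$. On each of the two copies take an edge passing close to $q$. On these edges, the functions under the lines $B_i$ have the sign $\tau_i$. For $i\ne j$ this holds because $\delta$ is small, and for $i=j$ by the last statement of Lemma \ref{copies}.

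Let $\lambda'$ and $\lambda''$ be the lines over the two copies, with the signs $+$ and $-$ respectively. Then both $\lambda'$ and the reversed line $-\lambda''$ satisfy (S4). The line $C$ is the steepest of all, so for small $\delta$
$$\sigma(C,\lambda')=\sigma(C,\lambda'')=\sign\ell_j(p_*).$$
Hence $\lambda'$ and $-\lambda''$ have opposite signs against $C$. Name them $A_\tau^+$ and $A_\tau^-$ so that (S3) holds.

\smallskip
We have obtained a system $\Sigma(\xi)$ of oriented skew lines. It depends continuously on $\xi$, projects to a family, and has constant signs $\sigma$.

\begin{proposition}[the parameter is recovered]\label{section}
If $\delta$ is small enough, and then $M$ is large enough, the map $\xi\mapsto\rho(\Sigma(\xi))$ is homotopic to $f$.
\begin{proof}
Let $E\subset\R^6$ be the subspace of vectors whose last three coordinates vanish. The form $\langle\ ,\ \rangle$ is zero on $E$. For a plane line $\ell$, put $\bar\ell=(1,a,b,0,0,0)\in E$. The vector of $\lambda(\ell,p,c)$ is
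$$(1,a,b,c,-cx_0,-cy_0).$$

Fix $\delta$ and let $M\to\infty$. For the lines $B$ and $D$ we have $c\to0$, so their vectors tend to the vectors $\bar\ell$ of their projections. For $C$ we have $c\to+\infty$, and its vector divided by $c$ tends to $(0,0,0,1,-x_0,-y_0)$. Now let $\delta$ be small. The vector $D_i$ is a convex combination of the $D_i^\ep$, and $B_j$ is a convex combination of the $B_j^{\ep_1\ep_2}$. So $D_i$, $B_j$ and the rescaled $C$ are as close as we wish, uniformly in $\xi$, to
$$\bar g_i,\qquad\bar\ell_j,\qquad\bar C=(0,0,0,1,-x_*,-y_*).$$

The vectors $\bar g_1$ and $\bar g_2$ are independent, and $\langle\bar C,\bar g_i\rangle=g_i(p_*)=0$. Hence their orthogonal complement is $E\oplus\R\bar C$. Its quotient by $\bar C$ is $E$, and there the vectors $\bar\ell_j$ represent $f(\xi)$.

The point of $R$ given by the $B_j$ in $U/\R C$ depends continuously on the data $(C,D_1,D_2,B_1,\dots,B_m)$, as long as $D_1,D_2$ are independent, $C\ne0$, and $C$ and the $B_j$ lie in $U$. These conditions hold both for our data and for the limit. Therefore $\rho\circ\Sigma$ is uniformly close to $f$.
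\end{proof}
\end{proposition}

\section{Independence of numbering and orientations}\label{numbering}
The map $\rho$ needs to know which line plays which role. We make the roles visible in the linking numbers, by replacing lines with bundles of different sizes.

\subsection{Bundles}
Consider oriented skew lines, continuous in $\xi$, which project to a family and have constant signs $\sigma$. Fix a sign $\ep$, and take $T$ as in Lemma \ref{copies}. Replace each line with parameters $(a,b,c,d)$ by the {\it bundle} of lines
$$(a+\delta k,\ b+\delta k(T+k),\ c,\ d+\ep\delta k),\qquad k=0,1,\dots,$$
oriented in the same way. The size of the bundle may be chosen freely for each line.

Let $\delta$ be small. By Lemma \ref{copies}, the new lines project to a family. The sign between lines of different bundles is inherited from the original lines. By \eqref{pairing}, the pairing of two lines in one bundle is $\ep\delta^2(k-k')^2$, so their sign is $\ep$. Thus the new lines again have constant signs and a constant diagram.

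Apply this operation to $\Sigma(\xi)$ twice. The first time, take $\ep=-$ and bundles of size $2$. Call the result the {\it doubled configuration}. The second time, take $\ep=+$ and bundles of pairwise different sizes. Call these the {\it final bundles}. They form a configuration $\iota(\xi)$, and part (1) of Theorem \ref{th_universal} holds.

\begin{lemma}[linking numbers see the bundles]\label{twins}
A permutation of the lines of $\iota(\xi)$ which preserves $\lk$ maps each final bundle to itself. Consequently it preserves $\sigma$.
\begin{proof}
Call two distinct lines $u$, $v$ {\it twins} if $\lk(u,v,w)=+1$ for every other line $w$.

The doubled configuration has no twins. Indeed, let $u'$ be the other line in the bundle of $u$. Then $\lk(u,u',w)=-1$ for all $w\ne u,u'$. This shows that $u'$ is not a twin of $u$ and, taking $w=v$, that no other line $v$ is.

It follows that lines from different final bundles are not twins. Lines in the same final bundle are twins. So the permutation maps final bundles to final bundles, and their sizes are different. Finally, $\sigma(u,v)$ depends only on the bundles containing $u$ and $v$.
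\end{proof}
\end{lemma}

\subsection{Proof of Theorems \ref{th_lines} and \ref{th_universal}}
Take a configuration in $\mathcal C$. Identify its lines with those of $\iota(\xi_0)$ by a bijection preserving $\lk$, and orient them so that $\sigma$ is preserved. Each line of $\Sigma$ gave rise to two final bundles. Assign to it the sum of the Pl\"ucker vectors, of Euclidean length $1$, of all lines identified with members of these two bundles.

Each of the conditions (S1)--(S4) concerns two different lines of $\Sigma$. In the pairing of the two corresponding sums, all terms have the required sign. So the sums form a system. By Lemma \ref{twins}, another choice of bijection and orientations gives the same system, or its negative. Applying $\rho$, we get a well defined map $r_0\colon\mathcal C\to R$. It is continuous, since the choices can be extended continuously to nearby configurations.

If the bundles are thin enough, the sums for $\iota(\xi)$ are uniformly close to positive multiples of the vectors of $\Sigma(\xi)$. Then $r_0\circ\iota$ is close to $\rho\circ\Sigma$, and so it is homotopic to $f$ by Proposition \ref{section}. Let $r$ be the composition of $r_0$ with a homotopy inverse of $f$. This proves Theorem \ref{th_universal}.

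Now let $X$ consist of $k$ points. Then $r(\iota(\xi))=\xi$. A rigid isotopy starting in $\mathcal C$ stays in $\mathcal C$, and $r$ is constant along it. This proves Theorem \ref{th_lines}. \qed

\section{Distance from affinity}
This section does not depend on the previous ones. It is based on a known property of $K_5$: four edges are needed to meet all its odd cycles, but the fractional version of this problem has the value $10/3$. In the theory of weakly bipartite graphs this is the basic obstruction \cite{G}. We will see that $d$ measures the first number, while skein relations bound the degrees by the second.

\subsection{The link}
Let $v_0,\dots,v_4\in S^3$ be the vertices of a regular simplex. Their only linear relation, up to scale, is $\sum v_i=0$. Join the points $[v_i]$ and $[v_j]$ of $\RP$ by the segment
$$e_{ij}=\{[tv_i-(1-t)v_j]:0\le t\le1\}.$$
Any four of the $v_i$ are independent, so these segments form an embedded copy of $K_5$. Each of its triangles lifts to a path from $v_i$ to $-v_i$, and is therefore noncontractible.

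A linear form $\varphi$ may take any values with sum $0$ on the $v_i$. If $\varphi(v_i)$ and $\varphi(v_j)$ are nonzero, the plane $\varphi=0$ meets $e_{ij}$ exactly when they have the same sign.

Take a small ball around each vertex, and a thin tube along each edge. In the $i$-th ball place four parallel copies of a small circle; call them {\it vertex circles}. For each edge $e_{ij}$ take a thin {\it edge circle}. It runs through the tube as two parallel strands, and in each of the two balls it hooks once around the four vertex circles. Let $L$ be the union of these $30$ circles. Each of them lies in a ball, so it is null-homologous.

\begin{proposition}[the distance]\label{distance}
For every $n\ge1$ we have $d(L^n)=8n$.
\begin{proof}
The plane given by the form with values $2,2,2,-3,-3$ meets four edges. So $d(L^n)\le8n$. The link $L^n$ is a union of $n$ sublinks isotopic to $L$, so it remains to prove that $d(L)\ge8$.

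Suppose that, after an isotopy, a plane meets $L$ transversally in fewer than $8$ points. It meets each component in an even number of points, so it meets at most three components. Thus it misses one vertex circle at each vertex, and at least seven edge circles. A graph with five vertices and seven edges contains a triangle. So the plane misses a necklace of three vertex circles and three edge circles, which follows a triangle of $K_5$.

The triangle is noncontractible. Hence the preimage of the necklace in $S^3$ is a single closed chain of twelve circles, in which consecutive circles have linking number $\pm1$. The preimage of the plane divides $S^3$ into two balls, exchanged by the antipodal map. Linked circles lie in the same ball, so the whole chain lies in one ball. This is impossible, since the chain is invariant under the antipodal map.
\end{proof}
\end{proposition}

\subsection{Straight tangles}
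Let $Z$ be a solid round cylinder in $\R^3$, with an even number of marked points in general position on its lateral surface. For a matching $\mu$ of these points, the {\it straight tangle} $S_\mu$ consists of the segments joining matched points. In the oriented case, we consider only matchings of incoming points with outgoing points.

The next lemma is the usual argument with descending diagrams \cite{LM}.

\begin{lemma}[straight tangles span]\label{straight}
Modulo the Homfly relations, or modulo the Kauffman relations, every framed tangle in $Z$ is a linear combination of straight tangles with the same endpoints.
\begin{proof}
Project along the axis of $Z$, and use induction on the number $c$ of crossings of a diagram $\Delta$. Let $\mu$ be the matching defined by its arcs. Two segments of $S_\mu$ cross only if their endpoints alternate on the boundary circle. In that case the corresponding arcs of $\Delta$ cross too. So the diagram of $S_\mu$ has at most $c$ crossings.

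In both skein theories, a crossing change multiplies a diagram by a unit, modulo diagrams with fewer crossings. Order and direct the pairs of $\mu$, and put the closed components of $\Delta$ last. Change crossings so that both $\Delta$ and $S_\mu$ become descending for this order. The resulting tangles are isotopic, apart from framings and split trivial circles, which contribute scalar factors. Thus $\Delta$ is a multiple of $S_\mu$, modulo diagrams with fewer than $c$ crossings.
\end{proof}
\end{lemma}

\begin{proposition}[the degrees]\label{degrees}
Let $L'$ be a link which consists of arbitrary tangles in the five balls and at most $w$ parallel strands in each of the ten tubes. Then $\deg H(L')$ and $\deg K(L')$ are at most $10w/3$.
\begin{proof}
Let $\varphi_1,\varphi_2,\varphi_3$ be the linear forms which vanish at $v_0$, and for which $(\varphi_1,\varphi_2,\varphi_3)$ takes the values
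$$(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1)$$
at $v_1,\dots,v_4$. Let $\Pi_k$ be the plane $\varphi_k=0$. It passes through $[v_0]$ and misses the other four vertices. It meets the edges $e_{0i}$ only at $[v_0]$, and it crosses exactly two of the other six edges.

Choose affine coordinates centered at $[v_0]$ in which the $\Pi_k$ are the coordinate planes. The edges $e_{0i}$ leave the origin in the directions opposite to the four vectors above. By an isotopy, we may assume that the ball at $[v_0]$ is a small cylinder $Z$ around the third axis, that these edges leave $Z$ through its lateral surface, and that the other balls and the tubes are very thin. Outside $Z$, each $\Pi_k$ then meets $L'$ in at most $2w$ points.

By Lemma \ref{straight}, $H(L')$ and $K(L')$ are linear combinations of the polynomials of links obtained by replacing $L'\cap Z$ with a straight tangle. The coefficients do not involve the extra variable. Consider one of these links.

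Its straight tangle has at most $4w$ endpoints, and hence at most $2w$ segments. A segment with both ends at the same tube meets none of the three planes. A segment joining different tubes meets exactly two of them, because any two of the four vectors differ in exactly two coordinates. So the three planes together meet the tangle in at most $4w$ points, and one of them meets it in at most $4w/3$ points. This plane meets the whole link in at most $2w+4w/3=10w/3$ points. The proposition follows from \eqref{bound}.
\end{proof}
\end{proposition}

In a satellite of $L$ of width at most $n$, slide all inserted tangles and twists into the five balls. Then Proposition \ref{degrees} applies with $w=2n$. Together with Proposition \ref{distance}, this proves Theorem \ref{th_distance}.

Theorem \ref{th_distance} concerns degrees; it does not rule out recovering $d(L)$ from the polynomials in some other way. We also do not know whether $d(L)$ is bounded by a constant multiple of the degree. As for Theorem \ref{th_lines}, our configurations are very large, and it would be interesting to find the least number of lines for which isotopy and rigid isotopy differ.

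\end{document}
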